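\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sVec}{\mathrm{sVec}}
\renewcommand{\Vec}{\mathrm{Vec}}
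\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\title{Tensor categories over finite fields in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monoid algebras of matrices over a finite field $\bF$ assemble into semi-simple tensor categories $\cS_\chi$ of characteristic~0, the Jacobi categories. We show that $\cS_\chi$ can stand in for the field $\bF$. First, every pre-Tannakian category $\cE$ over $\bF$, semi-simple or not, has a linearization, which is a pre-Tannakian category of characteristic~0 containing $\cS_\chi$. Second, the linearization, together with this copy of $\cS_\chi$, determines $\cE$. Between categories with torsion-free Picard group, linearization is a fully faithful embedding of 2-categories. We also linearize inseparable algebras. This produces a simple commutative algebra of finite length in $\cS_\chi$ that is not absolutely flat, which answers a question of Coulembier and Sherman.
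\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $\bF$ of characteristic $p$ and an algebraically closed field $k$ of characteristic~0. Write $\fM_n$ for the multiplicative monoid of $n \times n$ matrices over $\bF$. The algebras $k[\fM_n]$ are the endomorphism algebras of a single category $k[\Vec_\bF]$. It has an object $[V]$ for each finite dimensional $\bF$-vector space $V$, and its morphisms are formal $k$-linear combinations of $\bF$-linear maps. By theorems of Kov\'acs \cite{Kovacs} and Kuhn \cite{Kuhn}, its additive--Karoubi envelope is semi-simple. This envelope has a factor $\cS_\chi$ for each character $\chi$ of $\bF^\times$, and Snowden \cite{Snowden} showed that the product $[V] \otimes [W]=[V \otimes W]$ makes $\cS_\chi$ pre-Tannakian. The $\cS_\chi$ are the \emph{Jacobi categories} (see \cite{ES2}). They are what led Harman, Snowden, and Zelingher \cite{HSZ} to their study of $k[\fM_n]$.

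The purpose of this paper is to show that the theory of pre-Tannakian categories over $\bF$ is reproduced in characteristic~0, with $\cS_\chi$ in the role of the ground field. We fix $\chi$ once and for all, and put $\chi(0)=0$.

\subsection{Linearization}

Let $\cE$ be a pre-Tannakian category over $\bF$. Define $k[\cE]$ as above, and let $k[\cE]^\sharp$ be its additive--Karoubi envelope. Let $k[\cE]^\sharp_\chi$ be the factor on which $[a \cdot \id]$ acts by $\chi(a)$ for all $a \in \bF$, and let $[X]_\chi$ be the component of $[X]$ in this factor. Snowden proved that $k[\cE]^\sharp_\chi$ is pre-Tannakian if $\cE$ is semi-simple, and noted that it is unclear how to get pre-Tannakian categories out of more general linearizations \cite[\S 1.3]{Snowden}. Our first theorem removes the semi-simplicity hypothesis.

\begin{theorem} \label{thm:lin}
For every pre-Tannakian category $\cE$ over $\bF$, the category $k[\cE]^\sharp_\chi$ has an abelian envelope $\cL_\chi(\cE)$, which is pre-Tannakian over $k$. Moreover:
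\begin{enumerate}[(a)]
\item We have $\tr [f]_\chi=\chi(\tr f)$ for every endomorphism $f$ in $\cE$.
\item The simple objects of $\cL_\chi(\cE)$ correspond to isomorphism classes of pairs $(Y,\pi)$, where $Y \in \cE$ is non-zero and $\pi$ is an irreducible $k$-representation of $\Aut(Y)$ on which $\bF^\times$ acts by $\chi$.
\item $\cL_\chi(\cE)$ is semi-simple if and only if $\cE$ is.
\end{enumerate}
\end{theorem}

The theorem applies to the representations of any affine group scheme over $\bF$. It also applies to the higher Verlinde categories of \cite{BEO}, which, being finite, are defined over finite fields. No assumption is made on growth or on the existence of projective objects.

\subsection{The embedding theorem}

A tensor functor $\phi \colon \cE \to \cE'$ induces a tensor functor $\cL_\chi(\phi)$. In particular, $\cL_\chi(\cE)$ comes with a tensor functor from $\cL_\chi(\Vec_\bF)=\cS_\chi$. An \emph{$\cS_\chi$-functor} $\cL_\chi(\cE) \to \cL_\chi(\cE')$ is a tensor functor together with a monoidal isomorphism between the two resulting functors $\cS_\chi \to \cL_\chi(\cE')$. The following is our main result.

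\begin{theorem} \label{thm:main}
Let $\cE$ and $\cE'$ be pre-Tannakian categories over $\bF$. The functor
\begin{displaymath}
\cL_\chi \colon \Fun^\otimes_\bF(\cE, \cE') \to \Fun^\otimes_{\cS_\chi}(\cL_\chi(\cE), \cL_\chi(\cE'))
\end{displaymath}
is fully faithful. It has a retraction, which is compatible up to isomorphism with composition of functors. If $\Pic(\cE')$ is torsion-free then it is an equivalence.
\end{theorem}

\begin{corollary}
Let $\cE$ and $\cE'$ be arbitrary pre-Tannakian categories over $\bF$.
\begin{enumerate}[(a)]
\item $\cL_\chi(\cE)$ and $\cL_\chi(\cE')$ are equivalent under $\cS_\chi$ if and only if $\cE$ and $\cE'$ are equivalent.
\item There is an $\cS_\chi$-functor $\cL_\chi(\cE) \to \cL_\chi(\cE')$ if and only if there is a tensor functor $\cE \to \cE'$.
\item Fiber functors $\cE \to \Vec_\bF$ are equivalent to $\cS_\chi$-functors $\cL_\chi(\cE) \to \cS_\chi$.
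\end{enumerate}
\end{corollary}

For categories of moderate growth, the two characteristics behave very differently: in characteristic~0 every such category fibers over super vector spaces \cite{Deligne2}, while in characteristic~$p$ there are infinitely many incompressible ones \cite{BEO}. The corollary shows that, once the growth condition is dropped, the classification problem for tensor categories and tensor functors over $\bF$ is part of the corresponding problem over $k$.

\begin{remark}
The hypothesis on $\Pic(\cE')$ in the last assertion of Theorem~\ref{thm:main} cannot be omitted (Remark~\ref{rmk:twist}). Also, the theorem is relative to $\cS_\chi$. We do not know whether $\cL_\chi(\cE)$ determines $\cE$ when the functor from $\cS_\chi$ is forgotten.
\end{remark}

\subsection{Simple algebras}

Linearization brings inseparability into characteristic~0. In the next theorem, algebras are objects of the category itself, and so have finite length. An algebra is \emph{absolutely flat} (or \emph{exact}) if all of its modules are flat.

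\begin{theorem} \label{thm:alg}
We have the following:
\begin{enumerate}[(a)]
\item $\cS_\chi$ contains a simple commutative algebra $B$ that is not absolutely flat. In fact, if $T$ is any tensor functor from $\cS_\chi$ to a pre-Tannakian category, then there is no algebra map $T(B) \to \bone$.
\item There is a semi-simple pre-Tannakian category over $k$ containing a simple commutative algebra that is absolutely flat but not \'etale.
\end{enumerate}
\end{theorem}

In a finite tensor category, simple algebras are absolutely flat; this was conjectured by Etingof and Ostrik and proved in \cite{CSZ}. Coulembier and Sherman \cite[\S 3]{CS} ask whether every finitely generated simple commutative ind-algebra in a pre-Tannakian category is absolutely flat and artinian. By (a), the answer is no, even for an algebra of finite length in a semi-simple category. Both parts show that the hypothesis ``all simple commutative algebras are \'etale'' in \cite[Theorem~C]{ES1} is not a consequence of semi-simplicity.

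\subsection{Related work}

From the theory of $k[\fM_n]$ we need only semi-simplicity; the unit formula of \cite{HSZ} is not used. Several other papers are close to parts of this one.
\begin{itemize}
\item Djament and Gaujal \cite{DG} classify the simple generic representations of a finite ring in cross characteristic. Proposition~\ref{prop:simple} is a form of that classification in characteristic~0, and we include a short proof because we need it in a specific shape. The proof uses characters of a unipotent radical, in the spirit of Gurevich--Howe \cite{GH}.
\item Flake and Gruber \cite{FG} use Ringel duality to embed many triangular monoidal categories in abelian ones. Their method may give another route to Theorem~\ref{thm:lin}. Our construction is different, and has the functoriality that Theorem~\ref{thm:main} requires.
\item The link between exponential functors and Hopf algebras used in \S \ref{ss:exp} is well known; see \cite{Touze}.
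\item The use of a nilpotent endomorphism of non-zero trace as an obstruction goes back to Deligne \cite{Deligne3}. Steinberg \cite{Steinberg} showed that the monoid algebra of a finite Frobenius ring is a Frobenius algebra, and our proof that $B$ is simple is a related Fourier argument. An ind-algebra that is simple and commutative but not absolutely flat is obtained non-constructively in \cite{CS}.
\end{itemize}

Section~\ref{s:prelim} collects facts about exact functors. Section~\ref{s:abelian} linearizes abelian categories, and Section~\ref{s:tensor} adds the tensor product and proves Theorem~\ref{thm:lin}. Theorem~\ref{thm:main} is proved in Section~\ref{s:embed}, and Theorem~\ref{thm:alg} in Section~\ref{s:alg}.

\subsection{Notation}

The following symbols recur throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $\Vec_\bF$ ] Finite dimensional $\bF$-vector spaces
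\item[ $\sVec$ ] Finite dimensional super vector spaces over $k$
\item[ $\psi$ ] A fixed non-trivial additive character $\bF \to k^\times$
\item[ $\cK(\cE)$ ] The category of exact $\bF$-linear functors $\cE \to \Vec_\bF$
\item[ $\cL(\cE)$ ] The linearization of $\cE$ (\S \ref{ss:def})
\item[ $L(Y,\pi)$ ] The simple objects of $\cL(\cE)$; we call $Y$ the \emph{label}
\item[ $\Pic(\cE)$ ] The group of isomorphism classes of invertible objects
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{Conventions}

A category over a field is \emph{locally finite} if it is essentially small, linear, and abelian, its objects have finite length, and its $\Hom$ spaces are finite dimensional. A \emph{multi-tensor category} is a locally finite category with a bilinear rigid symmetric monoidal structure. It is \emph{pre-Tannakian} if $\End(\bone)$ is the ground field. A \emph{tensor functor} is an exact linear symmetric monoidal functor.

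We use some standard facts about a pre-Tannakian category \cite{Deligne1, EGNO}. The unit is simple. A tensor product of non-zero objects is non-zero, and so length is supermultiplicative. The map $\End(X) \otimes \End(Y) \to \End(X \otimes Y)$ is injective. Nilpotent endomorphisms have trace~0.

\subsection{Exact functors}

Let $\cE$ be a locally finite category over $\bF$, and put $\cK=\cK(\cE)$. By \cite{Takeuchi}, $\cE$ is the category of finite dimensional comodules over a coalgebra. In particular, $\cK$ contains a faithful functor.

Let $\omega \in \cK$. Each $x \in \omega(Y)$ lies in $\omega(Y')$ for a unique minimal subobject $Y' \subset Y$; we call $x$ \emph{generic} if $Y'=Y$. We call $\xi \in \omega(Y)^*$ \emph{generic} if it is non-zero on $\omega(Y')$ for all non-zero $Y' \subset Y$. Generic elements exist for a suitable $\omega$: if $\omega_0$ is faithful, then a basis of $\omega_0(Y)$ is a generic element of $\omega_0^{\oplus n}(Y)$, and similarly for functionals.

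\begin{lemma} \label{lem:generic}
Let $x \in \omega(Y)$ and $\xi \in \omega(Y)^*$.
\begin{enumerate}[(a)]
\item If $x$ is generic, then $\Hom(\omega,\omega') \to \omega'(Y)$, $u \mapsto ux$, is surjective for all $\omega' \in \cK$.
\item If $\xi$ is generic, then $\Hom(\omega',\omega) \to \omega'(Y)^*$, $u \mapsto \xi u$, is surjective for all $\omega' \in \cK$.
\item Suppose $x$ is generic, and $z \in \omega(Z)$ is killed by every morphism of $\cK$ that kills $x$. Then $z=fx$ for a unique $f \colon Y \to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exact functors are injective objects in the Grothendieck category of left exact functors on $\cE$ \cite[Ch.~II]{Gabriel}; this is Baer's criterion, since subobjects of representable functors are representable. The map $\Hom(Y,-) \to \omega$ given by $x$ is a monomorphism, as $fx=0$ means $x \in \omega(\ker f)$. The claim follows.

(b) This is (a) for $\cE^{\rm op}$.

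(c) Let $W \subset Y \oplus Z$ be minimal with $(x,z) \in \omega(W)$. It surjects onto $Y$ since $x$ is generic. If $W \cap Z \ne 0$, then by (a) some morphism to a faithful functor sends $(x,z)$ to a non-zero element of the form $(0,z')$, contrary to the hypothesis. So $W$ is the graph of a morphism $f$, which is unique because $x$ is generic.
\end{proof}

For $Y \in \cE$, let $\ev_Y \colon \cK \to \Vec_\bF$ be the functor $\omega \mapsto \omega(Y)$.

\begin{lemma} \label{lem:ev}
We have the following:
\begin{enumerate}[(a)]
\item $Y \mapsto \ev_Y$ is fully faithful, and each subfunctor of $\ev_Y$ is $\ev_{Y'}$ for some $Y' \subset Y$.
\item Let $\omega \in \cK$ and $Z \in \cE$. The quotient of $\Hom(\omega,-)$ by the morphisms vanishing on $Z$ is $\ev_Q$ for a subobject $Q$ of some $Z^{\oplus n}$. If $\omega$ is faithful and $Z$ is semi-simple, then every simple summand of $Z$ is a summand of $Q$.
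\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}(a), an element $x \in \omega(Y)$ generates $\ev_{Y'}$, where $Y'$ is minimal with $x \in \omega(Y')$. This describes the subfunctors, and full faithfulness follows from Lemma~\ref{lem:generic}(c). For (b), regard a basis of $\omega(Z)$ as an element $z \in \omega(Z^{\oplus n})$, and let $Q$ be minimal with $z \in \omega(Q)$. If $\omega$ is faithful, the $n$ projections $Q \to Z$ are jointly surjective, which gives the last claim.
\end{proof}

\subsection{Biexact functors}

The next lemma restates \cite[5.7]{Deligne1}. It depends on the fact that $\bF$ is perfect.

\begin{lemma} \label{lem:biexact}
Let $\omega_0 \in \cK$ be faithful, and let $\beta \colon \cE \times \cE \to \Vec_\bF$ be linear and exact in each variable. Then $\beta$ is a retract of $(X,Y) \mapsto U \otimes \omega_0(X) \otimes \omega_0(Y)$ for some vector space $U$, possibly of infinite dimension.
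\end{lemma}

\begin{proof}
Identify $\cE$ with comodules over a coalgebra $C$ in such a way that $\omega_0$ is the forgetful functor, and extend $\beta$ to all comodules by filtered colimits. Then $\beta(X,Y)$ is the cotensor product of $X \otimes Y$ with the $(C \otimes C)$-comodule $M=\beta(C,C)$. If $I^\bullet$ and $J^\bullet$ are injective resolutions of $X$ and $Y$, then $I^\bullet \otimes J^\bullet$ is one of $X \otimes Y$. Hence
\begin{displaymath}
\Ext^1((X \otimes Y)^*, M)=H^1(\beta(I^\bullet,J^\bullet))=0.
\end{displaymath}
Since $\bF$ is perfect, every simple $(C \otimes C)$-comodule is a summand of some $X \otimes Y$. Thus $M$ is injective, and so is a summand of a cofree comodule $U \otimes C \otimes C$.
\end{proof}

\subsection{The Kov\'acs--Kuhn theorem}

We use the semi-simplicity of $k[\fM_n]$ in the following form, which is deduced from \cite{Kovacs, Kuhn} in \cite[\S 3.2]{Snowden}.

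\begin{theorem} \label{thm:kuhn}
If $\cE$ is a semi-simple locally finite category over $\bF$, then $k[\cE]^\sharp$ is a semi-simple abelian category.
\end{theorem}

\section{Linearization of abelian categories} \label{s:abelian}

In this section $\cE$ is a locally finite category over $\bF$, and $\cK=\cK(\cE)$.

\subsection{The definition} \label{ss:def}

For $X \in \cE$, let $[X]$ be the (non-additive) functor from $\cK$ to $k$-vector spaces given by
\begin{displaymath}
[X](\omega)=k[\omega(X)].
\end{displaymath}
We define $\cL(\cE)$ to be the category of subquotients of finite direct sums of these functors. It is abelian. For $Z \in \cE$, let $\cL_Z \subset \cL(\cE)$ consist of those $N$ such that $N(u)=N(u')$ whenever the morphisms $u,u'$ of $\cK$ agree on $Z$. Each object lies in some $\cL_Z$.

An exact linear functor $\phi \colon \cE \to \cE'$ induces an exact functor $\cL(\phi) \colon \cL(\cE) \to \cL(\cE')$, which takes $N$ to $\omega' \mapsto N(\omega' \phi)$, and thus $[X]$ to $[\phi X]$. Natural transformations induce natural transformations, so $\cL$ is a 2-functor. In particular it preserves adjunctions between exact functors.

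\begin{proposition} \label{prop:hom}
We have $\Hom([X],[Y])=k[\Hom(X,Y)]$.
\end{proposition}

\begin{proof}
Let $x \in \omega(X)$ be generic. Then $[x]$ generates $[X]$. Let $\eta \colon [X] \to [Y]$ be given, and write $\eta[x]=\sum c_y [y]$. If $u \colon \omega \to \omega'$ kills $x$, then the maps $(1,u)$ and $(1,0)$ from $\omega$ to $\omega \oplus \omega'$ agree on $x$. Therefore $\sum c_y [y,uy]=\sum c_y[y,0]$, and so $uy=0$ whenever $c_y \ne 0$. By Lemma~\ref{lem:generic}(c), each such $y$ is $f_y x$ for a unique $f_y \colon X \to Y$. Thus $\eta=\sum c_y [f_y]$, and this expression is unique.
\end{proof}

We may therefore regard $k[\cE]^\sharp$ as a full subcategory of $\cL(\cE)$.

\subsection{Simple objects}

For $Y \in \cE$ the group $\Aut(Y)$ is finite, and acts on $[Y]$.

\begin{proposition} \label{prop:simple}
The category $\cL(\cE)$ is locally finite. Its simple objects $L(Y,\pi)$ are indexed by isomorphism classes of pairs, with $Y \in \cE$ and $\pi$ an irreducible representation of $\Aut(Y)$. If $e \in k[\Aut(Y)]$ is idempotent, then $L(Y,\pi)$ has multiplicity $\operatorname{rank} \pi(e)$ in $e[Y]$, and the remaining composition factors of $e[Y]$ are labeled by proper subquotients of $Y$.
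\end{proposition}

\begin{proof}
Put $G=\Aut(Y)$. Let $\theta=(x,\xi)$ be a \emph{generic pair}, meaning that $x \in \omega(Y)$ and $\xi \in \omega'(Y)^*$ are generic. For $u \in \Hom(\omega,\omega')$, let $s_u$ be the automorphism $(a,b) \mapsto (a,b+ua)$ of $\omega \oplus \omega'$. For $N \in \cL(\cE)$, define an idempotent operator on $N(\omega \oplus \omega')$ by
\begin{displaymath}
\epsilon_\theta=\avg_u \ \psi(\xi u x) \, N(s_u).
\end{displaymath}
The average makes sense, as the summand depends only on the class of $u$ in a finite quotient group. Let $W_\theta(N)$ be the image of $\epsilon_\theta$. This is an exact functor of $N$.

\textit{Step 1: values of $W_\theta$.} The space $[Z](\omega \oplus \omega')$ has the basis
\begin{displaymath}
v(z,\zeta)=\avg_{y \in \omega'(Z)} \psi(\zeta y) \, [z,y], \qquad z \in \omega(Z), \quad \zeta \in \omega'(Z)^*.
\end{displaymath}
The operator $\epsilon_\theta$ fixes $v(z,\zeta)$ if $\zeta u z=\xi u x$ for all $u$, and kills it otherwise. Suppose it is fixed, and that the length of $Z$ is at most that of $Y$. Let $R \subset Y \oplus Z$ be minimal with $(x,z) \in \omega(R)$. By Lemma~\ref{lem:generic}(a), we have $\xi a=\zeta b$ for all $(a,b) \in \omega'(R)$. As $\xi$ is generic, $R \cap Y=0$, and so $R$ injects into $Z$. As $x$ is generic, $R$ surjects onto $Y$. Comparing lengths, $R$ is the graph of an isomorphism $g$, and $(z,\zeta)=(gx,\xi g^{-1})$. Hence $W_\theta[Z]=0$ unless $Z \cong Y$, while $W_\theta[Y]$ is the free $k[G]$-module on $v=v(x,\xi)$.

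\textit{Step 2: change of generic pair.} Let $\theta_1=(x_1,\xi_1)$ be a second generic pair, with functors $\omega_1$ and $\omega_1'$, and put $v_1=v(x_1,\xi_1)$. By Lemma~\ref{lem:generic}, there are $a \colon \omega \to \omega_1$ and $b \colon \omega' \to \omega'_1$ with $ax=x_1$ and $\xi_1 b=\xi$. The same lemma gives $\epsilon_{\theta_1}[x_1,y]=\psi(-\xi_1 y) v_1$. So the natural transformation $\epsilon_{\theta_1} \circ (a \oplus b) \colon W_\theta \to W_{\theta_1}$ sends $v$ to $v_1$, and is bijective on $[Y]$. Taking $\theta_1=(gx,\xi g^{-1})$, we see that the natural endomorphisms of $W_\theta$ act on $k[G]v$ through all right multiplications.

\textit{Step 3: two subobjects.} Let $A \subset [Y]$ be generated by $v$, and let $B=\sum_{Y' \subsetneq Y} [Y']$. By Step~2, $A$ contains $v(x,\xi_1)$ for every generic $\xi_1 \in \omega_1'(Y)^*$. Projecting to $\omega_1'$, it contains $\sum_y \psi(\xi_1 y)[y]$. By Fourier analysis, these elements span the kernel of $[Y] \to \bigoplus_{Y' \ne 0} [Y/Y']$ at $\omega_1'$. Thus $[Y]/A$ is a subquotient of $\bigoplus_{Y' \ne 0} [Y/Y']$.

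Next, we claim that a subobject $N \subset [Y]$ with $W_\theta(N)=0$ lies in $B$. If it does not, then some element $\sum c_y [y]$ of some $N(\omega_1)$ has $c_{x_1} \ne 0$ with $x_1$ generic. Push this element into $N(\omega_1 \oplus \omega')$ and apply $\epsilon_{\theta_1}$, where $\theta_1=(x_1,\xi)$. The part of the result with first coordinate $x_1$ is $c_{x_1} v(x_1,\xi) \ne 0$. So $W_{\theta_1}(N) \ne 0$, and $W_\theta(N) \ne 0$ by Step~2.

\textit{Step 4: conclusion.} We induct on the length of $Y$. Let $N \subset [Y]$. By Step~2, $W_\theta(N)=ek[G]v$ for an idempotent $e$. Then $eA \subset N$, and $(1-e)N \subset B$ by Step~3. Hence
\begin{displaymath}
eA \subset N \subset e[Y]+B.
\end{displaymath}
It follows that any subquotient of $[Y]$ killed by $W_\theta$ is a subquotient of $[Y]/A \oplus B$. By induction, the latter has finite length and its labels are proper subquotients of $Y$. In particular, $[Y]$ has finite length.

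If $e$ is primitive, with $\pi(e) \ne 0$, then $W_\theta(e[Y])=ek[G]v$ is a simple module over the natural endomorphisms of $W_\theta$, and it determines $\pi$. So $e[Y]$ has exactly one composition factor not killed by $W_\theta$. We call it $L(Y,\pi)$. These objects are pairwise non-isomorphic, by what we just said and Step~1. Finally, $\Hom$ spaces are finite dimensional since objects have finite length and finite dimensional values.
\end{proof}

\subsection{Generators}

The objects $[X]$ control all of $\cL(\cE)$, in the following sense.

\begin{proposition} \label{prop:gen}
Every object of $\cL(\cE)$ is a quotient of an object of $k[\cE]^\sharp$. If $\cE$ is semi-simple, then $\cL(\cE)=k[\cE]^\sharp$.
\end{proposition}

\begin{proof}
Given $\omega$ and $Z$, let $Q$ be as in Lemma~\ref{lem:ev}(b). Then $[Q] \in \cL_Z$, and Yoneda's lemma gives
\begin{equation} \label{eq:yoneda}
\Hom([Q],N)=N(\omega) \qquad \text{for all $N \in \cL_Z$.}
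\end{equation}
As $N$ has finite length, it is a quotient of finitely many such $[Q]$. Thus $N$ is the cokernel of a morphism in $k[\cE]^\sharp$. If $\cE$ is semi-simple, this cokernel is a direct summand by Theorem~\ref{thm:kuhn}.
\end{proof}

\begin{lemma} \label{lem:extend}
Let $T$ and $T'$ be functors from $\cL(\cE_1) \times \cdots \times \cL(\cE_r)$ to a $k$-linear abelian category, linear and exact in each variable. Any natural transformation between their restrictions to $\cE_1 \times \cdots \times \cE_r$ extends uniquely to one $T \to T'$.
\end{lemma}

\begin{proof}
We can extend one variable at a time, so take $r=1$. The transformation extends to $k[\cE]^\sharp$ by Proposition~\ref{prop:hom}. Define it on $N$ by means of a presentation $A_1 \to A_0 \to N \to 0$ with $A_i \in k[\cE]^\sharp$. Given $N \to N'$, cover $A_0 \times_{N'} A_0'$ by an object $A$ of $k[\cE]^\sharp$. The naturality square commutes after composing with the epimorphism $T(A) \to T(N)$, and so it commutes.
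\end{proof}

\begin{lemma} \label{lem:ss}
If all composition factors of $N$ have simple labels, then $N$ is semi-simple.
\end{lemma}

\begin{proof}
Let $Z$ be the direct sum of these labels. Suppose $u \colon \omega \to \omega'$ vanishes on $Z$. Then $s_u$ acts trivially on the composition factors of $N$. Since $s_u^p=1$, it acts trivially on $N(\omega \oplus \omega')$. For any $a \colon \omega \to \omega'$ we have $a+u=\mathrm{pr}_2 \circ s_u \circ (1,a)$, and so $N(a+u)=N(a)$. Thus $N \in \cL_Z$.

Let $Y$ be a simple summand of $Z$. By Lemma~\ref{lem:ev}(b) and \eqref{eq:yoneda}, $[Y]$ is projective in $\cL_Z$. The constant part of a functor always splits off, so $L(Y,\pi)$ is a summand of $[Y]$ by Proposition~\ref{prop:simple}. Hence every composition factor of $N$ is projective in $\cL_Z$.
\end{proof}

\subsection{Products} \label{ss:prod}

We have $\cK(\cE_1 \times \cE_2)=\cK(\cE_1) \times \cK(\cE_2)$. For $N_i \in \cL(\cE_i)$, let $N_1 \boxtimes N_2$ be the functor $(\omega_1,\omega_2) \mapsto N_1(\omega_1) \otimes N_2(\omega_2)$. Then $[X_1,X_2]=[X_1] \boxtimes [X_2]$. Since $k$ is algebraically closed, an external product of simple objects is simple. Proposition~\ref{prop:simple} now gives
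\begin{displaymath}
L((Y_1,Y_2),\pi_1 \boxtimes \pi_2)=L(Y_1,\pi_1) \boxtimes L(Y_2,\pi_2).
\end{displaymath}

\section{The tensor product} \label{s:tensor}

\subsection{Construction}

We first work with multi-tensor categories, as we will need the powers $\cE^I$ of a pre-Tannakian category.

\begin{proposition} \label{prop:tensor}
Let $\cE$ be a multi-tensor category over $\bF$. Then $\cL(\cE)$ is canonically a multi-tensor category over $k$, in such a way that $X \mapsto [X]$ is symmetric monoidal. If $\phi$ is a tensor functor, so is $\cL(\phi)$.
\end{proposition}

\begin{proof}
Fix $\omega \in \cK(\cE)$. We first construct a biexact functor $T_\omega$ from $\cL(\cE) \times \cL(\cE)$ to $k$-vector spaces such that $T_\omega([X],[Y])=k[\omega(X \otimes Y)]$. Apply Lemma~\ref{lem:biexact} to $\beta(X,Y)=\omega(X \otimes Y)$, to obtain $\omega_0$ and $U$. The functor $([V],[W]) \mapsto k[U \otimes V \otimes W]$ extends to a bilinear functor $\Theta$ on $k[\Vec_\bF]^\sharp=\cL(\Vec_\bF)$. This category is semi-simple, so $\Theta$ is biexact. Therefore
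\begin{displaymath}
(N,N') \mapsto \Theta(\cL(\omega_0)N, \cL(\omega_0)N')
\end{displaymath}
is biexact. Its restriction to $\cE \times \cE$ has $k[\omega(X \otimes Y)]$ as a retract. The corresponding idempotent extends by Lemma~\ref{lem:extend}, and we let $T_\omega$ be its image.

By Lemma~\ref{lem:extend}, $T_\omega$ is functorial in $\omega$. Put $(N \otimes N')(\omega)=T_\omega(N,N')$. This product is biexact and satisfies $[X] \otimes [Y]=[X \otimes Y]$, so it takes values in $\cL(\cE)$. The associativity, symmetry, and unit constraints of $\cE$ extend uniquely by Lemma~\ref{lem:extend}, and uniqueness gives the coherence axioms. The monoidal structure of $\phi$ extends in the same way.

Objects of $k[\cE]^\sharp$ are rigid. When the tensor product is biexact, the cokernel of a map of rigid objects is rigid, its dual being the kernel of the dual map. So $\cL(\cE)$ is rigid by Proposition~\ref{prop:gen}.
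\end{proof}

Lemma~\ref{lem:extend} also shows that $(N_1 \boxtimes N_2) \otimes (N_1' \boxtimes N_2')=(N_1 \otimes N_1') \boxtimes (N_2 \otimes N_2')$. For the rest of the paper, $\cE$ and $\cE'$ are pre-Tannakian over $\bF$.

\subsection{Proof of Theorem~\ref{thm:lin}}

By a \emph{character} we mean a homomorphism of multiplicative monoids $\bF \to k$. One character is the constant function~1. The others, which we call \emph{proper}, are the characters of $\bF^\times$ extended by~0. The algebra $\End([\bone])=k[\bF]$ is a product of copies of $k$ indexed by characters. Accordingly,
\begin{displaymath}
\cL(\cE)=\prod_\alpha \cL_\alpha(\cE),
\end{displaymath}
and each factor is pre-Tannakian. We call the factors \emph{blocks}. The block of the constant character consists of the constant functors. If $Y \ne 0$, then $L(Y,\pi)$ lies in the block of the proper character by which $\bF^\times$ acts on $\pi$.

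A tensor category is the abelian envelope of any full rigid monoidal Karoubian subcategory of which every object is a quotient \cite[Theorem~2.2.1]{CEOP}. By Propositions~\ref{prop:hom} and~\ref{prop:gen}, $\cL_\chi(\cE)$ is thus the abelian envelope of $k[\cE]^\sharp_\chi$. Statement (a) holds because $X \mapsto [X]_\chi$ is symmetric monoidal, and (b) is Proposition~\ref{prop:simple}.

If $\cE$ is semi-simple, so is $\cL_\chi(\cE)$, by Theorem~\ref{thm:kuhn} and Proposition~\ref{prop:gen}. Conversely, suppose $\cL_\chi(\cE)$ is semi-simple, and let $f \colon X \to Y \ne 0$ be an epimorphism in $\cE$. Then $[f]_\chi$ has a section. Comparing coefficients of $[\id_Y]$ in $k[\End(Y)]$, we find $g$ with $fg=\id_Y$. This proves (c). \qed

\subsection{Labels}

Let $\Delta \colon \cL(\cE) \to \cL(\cE^2)$ be induced by the diagonal functor, so that $(\Delta N)(\omega_1,\omega_2)=N(\omega_1 \oplus \omega_2)$. The blocks of $\cL(\cE^I)$ are indexed by $I$-tuples of characters.

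\begin{lemma} \label{lem:label}
Let $\beta$ be a proper character, and let $t,t' \in \cL_\beta(\cE)$ be simple, with labels $Y$ and $Z$.
\begin{enumerate}[(a)]
\item The dual $t^\vee$ has label $Y^\vee$.
\item The product $t \otimes t'$ has a composition factor with label $Y \otimes Z$.
\item The object $t$ is invertible if and only if $Y$ is, and then $t=[Y]_\beta$.
\item Suppose $\beta=\alpha\gamma$ with $\gamma$ proper. Then the $(\alpha,\gamma)$ block of $\Delta t$ has a composition factor $t_1 \boxtimes t_2$ in which $t_2$ has label $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $t^\vee$ occurs in $[Y^\vee]$, its label $Y'$ is a subquotient of $Y^\vee$. By symmetry, $Y$ is a subquotient of $(Y')^\vee$.

(b) Let $e$ and $e'$ be primitive idempotents such that $t$ and $t'$ occur in $e[Y]$ and $e'[Z]$. The kernel of $\Aut(Y) \times \Aut(Z) \to \Aut(Y \otimes Z)$ consists of the pairs of scalars $(a,a^{-1})$. These fix $e \otimes e'$, because the central characters agree. So $e \otimes e'$ has non-zero image in $k[\Aut(Y \otimes Z)]$, and $e[Y] \otimes e'[Z]$ has a composition factor with label $Y \otimes Z$. Apart from $t \otimes t'$, each product of composition factors of $e[Y]$ and $e'[Z]$ is a subquotient of some $[W]$, with $W$ a proper subquotient of $Y \otimes Z$. The factor we found therefore occurs in $t \otimes t'$.

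(c) If $t \otimes t' \cong [\bone]_\beta$, then $Y \otimes Z \cong \bone$ by (b). If $Y$ is invertible, then $[Y]_\beta$ is invertible, hence simple.

(d) If $\alpha$ is constant, the block in question is $k \boxtimes t$. Otherwise, write $t=L(Y,\pi)$. Choose an irreducible representation $\pi_1$ of $\Aut(Y)$ on which $\bF^\times$ acts by $\alpha$, and an irreducible constituent $\pi_2$ of $\pi_1^* \otimes \pi$. Then $\pi$ occurs in $\pi_1 \otimes \pi_2$, so $L(Y,\pi_1) \boxtimes L(Y,\pi_2)$ occurs in $\Delta(e[Y])=e[Y,Y]$. It does not occur in $[W,W]$ for a proper subquotient $W$ of $Y$. Hence it occurs in $\Delta t$.
\end{proof}

\subsection{Base change} \label{ss:base}

Finite algebras over $\bF$ linearize as one would hope.

\begin{lemma} \label{lem:base}
Let $\phi \colon \cE_1 \to \cE_2$ be a tensor functor of multi-tensor categories with a faithful exact right adjoint $\rho$. Then $\cL(\cE_2)$ is the category of modules over the commutative algebra $[\rho(\bone)]$ in $\cL(\cE_1)$, and $\cL(\phi)$ is the free module functor.
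\end{lemma}

\begin{proof}
The functor $\cL(\rho)$ is exact and right adjoint to $\cL(\phi)$. The counit is an epimorphism on each $[X]$, hence on every object by Proposition~\ref{prop:gen}. So $\cL(\rho)$ is faithful. By the Barr--Beck theorem it is monadic, and by the projection formula the monad is $[\rho(\bone)] \otimes -$.
\end{proof}

Let $I$ be a non-empty finite set, and let $\cL_\chi(\cE^I)$ be the product of the blocks $(\alpha_i)$ with $\prod \alpha_i=\chi$. Applying the lemma to the diagonal $\cE \to \cE^I$, we see that $\cL_\chi(\cE^I)$ is the category of modules in $\cL_\chi(\cE)$ over $[\bF^I]_\chi$. A map $f \colon I \to J$ gives a functor $\cE^J \to \cE^I$, and thus a \emph{pull-back} $f^* \colon \cL(\cE^J) \to \cL(\cE^I)$. On modules, $f^*$ is extension of scalars along $[\bF^J]_\chi \to [\bF^I]_\chi$.

These algebras and maps all lie in $\cS_\chi$. So an $\cS_\chi$-functor $\Phi \colon \cL_\chi(\cE) \to \cL_\chi(\cE')$ induces tensor functors
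\begin{displaymath}
\Phi_I \colon \cL_\chi(\cE^I) \to \cL_\chi(\cE'^I),
\end{displaymath}
which preserve blocks and commute coherently with pull-backs. They are functorial in $\Phi$ and compatible with composition. If $\Phi=\cL_\chi(\phi)$, then $\Phi_I=\cL_\chi(\phi^I)$.

\section{The embedding theorem} \label{s:embed}

\subsection{Overview}

The objects $[X]$ satisfy $\Delta[X]=[X] \boxtimes [X]$, and we will see that this property characterizes them. An $\cS_\chi$-functor commutes with $\Delta$, by \S \ref{ss:base}. The difficulty is that it has no evident reason to respect $\boxtimes$. The key result, Proposition~\ref{prop:local}, says that it does so up to invertible objects.

\subsection{Exponential objects} \label{ss:exp}

For a finite set $I$, put $I_+=I \sqcup \{\infty\}$, and write $1$ for a one-point set. A pointed map $f \colon I_+ \to J_+$ gives a tensor functor $f^* \colon \cL(\cE^J) \to \cL(\cE^I)$, by pulling back $N \boxtimes [\bone]$ along $I \to J_+$. It takes $[(X_j)]$ to $[(X_{f(i)})]$, where $X_\infty=\bone$. Let $d \colon I_+ \to 1_+$ send $I$ to $1$. For $J \subset I$, let $p_J \colon I_+ \to J_+$ be the identity on $J$ and send everything else to $\infty$. For $N \in \cL(\cE)$, the objects $d^*N$ and $\bigotimes_{i \in I} p_i^* N$ take the values $N(\bigoplus \omega_i)$ and $\bigotimes N(\omega_i)$.

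An \emph{exponential structure} on $N$ is a family of isomorphisms
\begin{displaymath}
c_I \colon d^*N \to \bigotimes_{i \in I} p_i^* N,
\end{displaymath}
one for each finite set $I$, such that $c_1=\id$ and $c_I=(\bigotimes_j p_{I_j}^* c_{I_j}) \circ g^*c_J$ for each map $g \colon I \to J$ with fibers $I_j$. This is the same as a symmetric monoidal structure on the functor $N$, taking $\oplus$ to $\otimes$. As $d^*$ and $p_i^*$ are tensor functors, the exponential objects form a symmetric monoidal category.

The same definition applies in $\cL(\cE) \boxtimes \cP$, for any semi-simple pre-Tannakian category $\cP$ over $k$. The objects of this category are functors $\cK(\cE) \to \cP$ that are finite sums of functors $N \boxtimes P$.

\begin{proposition} \label{prop:exp}
The functor $X \mapsto [X]$ is a symmetric monoidal equivalence from $\cE$ to the category of exponential objects in $\cL(\cE) \boxtimes \sVec$.
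\end{proposition}

\begin{proof}
Let $N$ be exponential. The diagonal and sum maps of $\omega$ make $N(\omega)$ a finite dimensional commutative and cocommutative Hopf superalgebra. By the Cartier--Kostant theorem \cite{Kostant}, it is the product of a group algebra and the exterior algebra on its primitive elements. The $p$th convolution power of the identity is $N(0)$, which kills primitive elements, but it also acts on them by $p$. So there are none, and $N(\omega)=k[h(\omega)]$, where $h(\omega)$ is the set of group-like elements. The functor $h$ preserves finite products, and is thus a linear functor $\cK(\cE) \to \Vec_\bF$. Morphisms of exponential objects are coalgebra maps, so they correspond to morphisms of the functors $h$.

Since $N$ has finite length, $h$ is finitely generated. Since $N$ lies in some $\cL_Z$, Lemma~\ref{lem:ev}(b) shows that $h$ is a quotient of some $\ev_Q$. By Lemma~\ref{lem:ev}(a), $h \cong \ev_Y$ for some $Y$. The same lemma gives full faithfulness.
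\end{proof}

\subsection{Adding a base point}

Let $\cC_I \subset \cL_\chi(\cE^{I_+})$ be the product of the blocks for which $\alpha_\infty$ is proper. Such a block is determined by $(\alpha_i)_{i \in I}$, and this tuple is arbitrary. For a pointed map $f \colon I_+ \to J_+$, pull-back followed by projection is a tensor functor $f^* \colon \cC_J \to \cC_I$, and these functors compose coherently.

Let $j_I \colon \cL(\cE^I) \to \cC_I$ take $N$ to the component of $N \boxtimes [\bone]$ in $\cC_I$. Let $\cP \subset \cL_\chi(\cE)$ consist of the direct sums of invertible objects. By Lemma~\ref{lem:label}(c), the simple objects of $\cP$ are the $[\ell]_\chi$ with $\ell \in \Pic(\cE)$. Combining $j_I$ with the pull-back $\cP \subset \cC_\varnothing \to \cC_I$, we obtain a tensor functor
\begin{displaymath}
m_I \colon \cL(\cE^I) \boxtimes \cP \to \cC_I.
\end{displaymath}
These functors commute coherently with pull-back along pointed maps.

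A simple object of $\cC_I$ has the form $s \boxtimes t$, with $s \in \cL(\cE^I)$ and $t \in \cL(\cE)$. We call the label of $t$ its \emph{last label}. Let $\cC_I^\circ \subset \cC_I$ consist of the objects whose composition factors all have invertible last labels.

\begin{lemma} \label{lem:m}
The functor $m_I$ is an equivalence onto $\cC_I^\circ$.
\end{lemma}

\begin{proof}
Let $M \in \cC_I^\circ$ lie in a block with $\alpha_\infty=\beta$. For each $\omega \in \cK(\cE^I)$, the object $M(\omega,-)$ of $\cL_\beta(\cE)$ is semi-simple by Lemma~\ref{lem:ss}. Its isotypic decomposition is natural in $\omega$. Hence $M=\bigoplus_\ell M_\ell \boxtimes [\ell]_\beta$ canonically. Each $M_\ell$ lies in $\cL(\cE^I)$, being a summand of $M(-,\omega')$ for a suitable $\omega'$. Now $m_I(N \boxtimes [\ell]_\chi)$ is the component in $\cC_I$ of $(N \otimes [\ell,\ldots,\ell]) \boxtimes [\ell]$, and tensoring with $[\ell,\ldots,\ell]$ is an auto-equivalence of $\cL(\cE^I)$. The result follows.
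\end{proof}

In particular, the categories $\cC_I^\circ$ are stable under tensor products and pull-backs. We mark the corresponding constructions for $\cE'$ with a prime.

\subsection{The key result}

Fix an $\cS_\chi$-functor $\Phi \colon \cL_\chi(\cE) \to \cL_\chi(\cE')$. As $\Phi_{I_+}$ preserves blocks, it maps $\cC_I$ to $\cC'_I$.

\begin{proposition} \label{prop:local}
The functor $\Phi_{I_+}$ maps $\cC_I^\circ$ into $\cC_I'^\circ$.
\end{proposition}

\begin{proof}
We have $\Phi(\cP) \subset \cP'$, and $j_I[(X_i)]=\bigotimes_i p_i^* j_1[X_i]$. It therefore suffices to show that $M=\Phi_{1_+}(j_1[X])$ lies in $\cC_1'^\circ$ for each $X \in \cE$. Since $[X]$ is a summand of $[X \oplus X^\vee]$, we may assume that $X$, and thus $M$, is self-dual.

Let $\Lambda$ be the set of last labels of the composition factors of $M$. It is a finite set of isomorphism classes of non-zero objects of $\cE'$, and is stable under duality by Lemma~\ref{lem:label}(a). We claim that it is stable under tensor products. Take $I=\{1,2\}$. Applying $\Phi_{I_+}$ to $d^*j_1[X] \cong p_1^*j_1[X] \otimes p_2^*j_1[X]$, we get
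\begin{equation} \label{eq:square}
d^*M \cong p_1^*M \otimes p_2^*M.
\end{equation}
Since $d^*(s \boxtimes t)=\Delta(s) \boxtimes t$, all last labels of the left side belong to $\Lambda$.

For $i=1,2$, let $s_i \boxtimes t_i$ be a composition factor of $M$ in the block $(\alpha_i,\beta_i)$, with last label $Y_i$. Let $\gamma$ be the proper character with $\alpha_1\alpha_2\gamma=\chi$. Then $\beta_1=\alpha_2\gamma$ and $\beta_2=\alpha_1\gamma$. Up to the order of the factors, $p_i^*(s_i \boxtimes t_i)$ is the component of $s_i \boxtimes \Delta(t_i)$ in $\cC'_I$. By Lemma~\ref{lem:label}(d), in the block $(\alpha_1,\alpha_2,\gamma)$ the objects $p_1^*M$ and $p_2^*M$ have composition factors
\begin{displaymath}
s_1 \boxtimes a_2 \boxtimes t_1' \qquad \text{and} \qquad a_1 \boxtimes s_2 \boxtimes t_2',
\end{displaymath}
where $t_i'$ has label $Y_i$. The products $s_1 \otimes a_1$ and $a_2 \otimes s_2$ are non-zero, as each block is pre-Tannakian. By Lemma~\ref{lem:label}(b), the right side of \eqref{eq:square} has a composition factor with last label $Y_1 \otimes Y_2$. This proves the claim.

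Now let $Y \in \Lambda$. All tensor powers of $Y \otimes Y^\vee$ lie in the finite set $\Lambda$. As length is supermultiplicative, $Y \otimes Y^\vee$ is simple. So evaluation is an isomorphism, and $Y$ is invertible.
\end{proof}

\subsection{The retraction}

By Lemma~\ref{lem:m} and Proposition~\ref{prop:local}, the functors $\Phi_{I_+}$ restrict to tensor functors
\begin{displaymath}
\widetilde\Psi_I \colon \cL(\cE^I) \boxtimes \cP \to \cL(\cE'^I) \boxtimes \cP'.
\end{displaymath}
They agree with $\Phi$ on $\cP$, and commute coherently with pull-back along pointed maps. The category $\cP'$ is semi-simple and pointed, so it has a tensor functor $F' \colon \cP' \to \sVec$, unique up to isomorphism \cite{Deligne2}. Fix $F'$, and let
\begin{displaymath}
\Psi_I \colon \cL(\cE^I) \to \cL(\cE'^I) \boxtimes \sVec
\end{displaymath}
be the restriction of $(\id \boxtimes F') \circ \widetilde\Psi_I$. Exponential structures are defined purely in terms of tensor products and pull-backs. Hence $\Psi_1$ induces a symmetric monoidal functor on exponential objects. By Proposition~\ref{prop:exp}, we obtain a symmetric monoidal functor $\phi=R(\Phi) \colon \cE \to \cE'$, with an isomorphism of exponential objects
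\begin{equation} \label{eq:phi}
\Psi_1[X] \cong [\phi X]
\end{equation}
that is natural and monoidal in $X$. The construction is functorial in $\Phi$, and $R(\cL_\chi(\phi)) \cong \phi$ naturally.

\begin{lemma}
The functor $\phi$ is $\bF$-linear and exact.
\end{lemma}

\begin{proof}
The $\cS_\chi$-structure on $\Phi$ identifies the restriction of $\phi$ to $\Vec_\bF$ with the inclusion of $\Vec_\bF$ in $\cE'$. Thus $\phi(V \otimes X) \cong V \otimes \phi(X)$, naturally in $V$ and $X$. Taking $V=\bF$ and $V=\bF^2$, we see that $\phi$ preserves scalars, the product $X \oplus X$, and the sum map $X \oplus X \to X$. So $\phi$ is linear.

If $X \to Y \to Z \to 0$ is exact, then $[Z]$ is the coequalizer of the two maps $[X \oplus Y] \rightrightarrows [Y]$ given by projection and sum. Applying the exact functor $\Psi_1$ and evaluating at a faithful $\omega'$, we find that $\phi X \to \phi Y \to \phi Z \to 0$ is exact. As $\phi$ commutes with duality, it is left exact too.
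\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We have constructed a retraction $R$. The rest of the proof uses descent. For a finite set $I$ with at least two elements, let $\cD_I \subset \cL_\chi(\cE'^I)$ be the product of the blocks in which every character is proper. A surjection $g \colon I \to J$ induces $g^* \colon \cD_J \to \cD_I$. For a non-empty proper subset $J \subset I$, let $r_J \colon I \to J_+$ be the identity on $J$ and send the rest to $\infty$. It induces $r_J^* \colon \cC'_J \to \cD_I$. The pull-back of $\Phi([X]_\chi)$ to $\cD_I$ is then
\begin{equation} \label{eq:factor}
\bigotimes_{i \in I} r_i^* \, \Phi_{1_+}(j_1[X]).
\end{equation}
Write $2=\{1,2\}$. Then $\cD_2$ is the category of modules over a non-zero commutative algebra $A$ in $\cL_\chi(\cE')$, namely a factor of $[\bF^2]_\chi$. The functor $A \otimes -$ is faithful and exact, so $\bone \to A \rightrightarrows A \otimes A$ is an equalizer.

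\textit{Step 1: composition.} Let $\Phi' \colon \cL_\chi(\cE') \to \cL_\chi(\cE'')$ be a second $\cS_\chi$-functor. The functors $\widetilde\Psi_I$ for $\Phi'\Phi$ are the composites of those for $\Phi$ and $\Phi'$. Moreover, $F''\Phi'|_{\cP'} \cong F'$ by uniqueness. So the functors $\Psi_I$ for $\Phi'\Phi$ are the composites of $\Psi_I$ with the $\sVec$-linear extensions of $\Psi'_I$. By \eqref{eq:phi}, $R(\Phi'\Phi) \cong R(\Phi')R(\Phi)$.

\textit{Step 2: full faithfulness.} Suppose two morphisms of $\cS_\chi$-functors have the same image under $R$. Since $F'$ is faithful, the induced morphisms agree at each object $j_1[X]$. By \eqref{eq:factor}, they agree at $[X]_\chi$ after tensoring with $A$, and so they agree at $[X]_\chi$. By Lemma~\ref{lem:extend} they are equal. Thus $R$ is faithful. As $R \circ \cL_\chi \cong \id$, it follows that $\cL_\chi$ is fully faithful.

\textit{Step 3: removing invertible objects.} From now on, assume $\Pic(\cE')$ is torsion-free. The object $\widetilde\Psi_1[X]$ is exponential. Its value at $\omega'$ is therefore an algebra in $\cP'$, which amounts to a $\Pic(\cE')$-grading on the reduced finite dimensional algebra $k[\omega'(\phi X)]$. A homogeneous element whose degree has infinite order is nilpotent, so the grading is trivial. Thus \eqref{eq:phi} gives an isomorphism
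\begin{displaymath}
a \colon \Phi_{1_+}(j_1[X]) \to j'_1[\phi X],
\end{displaymath}
natural and monoidal in $X$. Since \eqref{eq:phi} respects exponential structures, we have $d^*a=\bigotimes_{i \in J} p_i^*a$ in $\cC'_J$ for every finite set $J$.

\textit{Step 4: descent.} By \eqref{eq:factor}, $a_I=\bigotimes_i r_i^*a$ is an isomorphism between the pull-backs of $\Phi([X]_\chi)$ and $[\phi X]_\chi$ to $\cD_I$. Let $g \colon I \to J$ be a surjection with fibers $I_j$, where $J$ has at least two elements. Then $r_j \circ g=d \circ r_{I_j}$, and so
\begin{displaymath}
g^*a_J=\bigotimes_j r_{I_j}^* d^* a=\bigotimes_j \bigotimes_{i \in I_j} r_i^*a=a_I.
\end{displaymath}
The modules over $A \otimes A$ form the product of those blocks of $\cL_\chi(\cE'^{2 \times 2})$ in which each row and each column contains a proper character. Sorting the blocks by the set $I \subset 2 \times 2$ of positions of proper characters, we identify this category with $\prod_I \cD_I$. Here $I$ runs over the subsets on which both projections to $2$ are surjective. The two pull-backs of $a_2$ to $\cD_I$ are taken along these projections, so both equal $a_I$.

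Therefore $a_2$ descends to an isomorphism $\Phi([X]_\chi) \to [\phi X]_\chi$. It is natural and monoidal in $X$, because $a_2$ is. For $X \in \Vec_\bF$, the map $a$ is induced by the $\cS_\chi$-structure of $\Phi$, and so we recover that structure. By Lemma~\ref{lem:extend}, $\Phi \cong \cL_\chi(\phi)$ as $\cS_\chi$-functors. \qed

\begin{remark} \label{rmk:twist}
Suppose $p \ne 2$, and let $\cE=\cE'$ be the category of $\bZ/2$-graded vector spaces with the unsigned symmetry. Let $\ell$ be its non-trivial invertible object. The parity involution of $\id_\cE$ splits each $N \in \cL_\chi(\cE)$ as $N_+ \oplus N_-$, and
\begin{displaymath}
\Phi(N)=N_+ \oplus (N_- \otimes [\ell]_\chi)
\end{displaymath}
is an $\cS_\chi$-functor. The object $\Phi_{1_+}(j_1[\bone \oplus \ell])$ has $\ell$ among its last labels. For a functor of the form $\cL_\chi(\phi)$ the only last label is $\bone$, so $\Phi$ is not of this form.
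\end{remark}

\section{Simple algebras} \label{s:alg}

We now prove Theorem~\ref{thm:alg}. The two parts come from the dual numbers and from the group scheme $\mu_p$.

\subsection{The dual numbers}

Let $D=\bF[\varepsilon]/(\varepsilon^2)$. Then $[D]$ is a commutative algebra in $\cL(\Vec_\bF)$, and $\Hom([\bF],[D])$ is the monoid algebra $k[D]$. Define a multiplicative function $\lambda \colon D \to k$ by
\begin{displaymath}
\lambda(a+b\varepsilon)=\begin{cases} \chi(a)\psi(b/a) & \text{if $a \ne 0$,} \\ 0 & \text{if $a=0$,} \end{cases}
\end{displaymath}
and let $e=\avg_{u \in D^\times} \lambda(u)^{-1}[u]$. The subgroup $1+\bF\varepsilon$ fixes each non-unit of $D$, and $\lambda$ is non-trivial on this subgroup. Hence $e[x]=\lambda(x)e$ for all $x \in D$. It follows that $B=e[D]$ is a commutative algebra in $\cS_\chi$, with $\Hom(\bone,B)=ke$.

Let $B_n$ be the free $B$-module on $[\bF^n]_\chi$. By Proposition~\ref{prop:hom},
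\begin{displaymath}
\Hom_B(B_n,B_m)=e \cdot k[\Hom_D(D^n,D^m)],
\end{displaymath}
with composition given by matrix multiplication. The functor $D^n \mapsto B_n$ is symmetric monoidal, so a matrix $x \in \End_D(D^n)$ acts on $B_n$ with trace $\lambda(\tr x)$.

\begin{lemma}
The algebra $B$ is simple.
\end{lemma}

\begin{proof}
A non-zero ideal of $B$ contains the image of a non-zero module map $z \colon B_n \to B$, by Proposition~\ref{prop:gen}. Write $z=\sum_{x \in D^n} z_x[x]$. For a column vector $y \in D^n$, the composite of $z$ with $e[y] \colon B \to B_n$ is the element $\sum_x z_x [x \cdot y]$ of $ke$. Let $\tau(a+b\varepsilon)=\psi(b)$. Since $(x,y) \mapsto \tau(x \cdot y)$ is a perfect pairing on $D^n$, Fourier inversion gives a $y$ with $\sum_x z_x \tau(x \cdot y) \ne 0$. For this $y$, the composite is a non-zero multiple of $\id_B$. So the ideal is all of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
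Choose $b \in \bF$ with $\psi(b) \ne 1$, and consider the endomorphism
\begin{displaymath}
\nu=e[\diag(1,b\varepsilon)]-e[\diag(1,0)]
\end{displaymath}
of $B_2$. The product of any two of these matrices is $\diag(1,0)$, so $\nu^2=0$. On the other hand, $\tr \nu=\psi(b)-1 \ne 0$.

Given $T$ and an algebra map $T(B) \to \bone$, extension of scalars is a linear symmetric monoidal functor from free $B$-modules to a pre-Tannakian category. It sends $\nu$ to a nilpotent endomorphism of non-zero trace, which is impossible. If $B$ were absolutely flat, then, as $B$ is simple, its modules would form a pre-Tannakian category \cite[\S 3.3]{CS}. Taking $T$ to be the free module functor, multiplication would give an algebra map $T(B) \to \bone$.
\end{proof}

\subsection{An inseparable extension}

Let $\cE$ be the category of $\bZ/p$-graded $\bF$-vector spaces, that is, of representations of $\mu_p$. It is semi-simple, and so $\cL_\chi(\cE)$ is too.

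\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
The forgetful functor $\cE \to \Vec_\bF$ has the faithful exact right adjoint $V \mapsto V \otimes O$, where $O$ is the group algebra of $\bZ/p$ with its natural grading. By Lemma~\ref{lem:base}, the modules over $C=[O]_\chi$ form the category $\cS_\chi$. Thus $C$ is simple and absolutely flat, and $\Hom(\bone,C)=k$. By semi-simplicity, a map $C \to \bone$ that kills the unit is zero. The trace map of $C$ sends the unit to $\dim C=\chi(\dim O)=\chi(0)=0$. So the trace form of $C$ vanishes identically, and $C$ is not \'etale.
\end{proof}

\end{document}
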